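# Sharp bounds for the average size of a connected vertex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(G)$ be the average size of a connected vertex set of a connected $n$-vertex graph $G$. We prove that $A(G)<5n/6$ whenever $G$ has no vertex of degree 2. The constant is best possible, even for cubic graphs, and this solves two problems of Haslegrave. We deduce that the maximum of $A(G)$ over all connected graphs is $n-(c+o(1))\log_2 n$ for a constant $2/3\le c<1.573$. In particular, for large $n$ no maximiser is a tree. We also find the largest value of $A(G)/n$ under minimum degree $d$ up to $O(d^{-2})$, and we prove the conjecture of Chen and Ma on the minimum of $A(G)$ for given order and minimum degree.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. A nonempty vertex set is *connected* if it induces a connected subgraph. For a connected graph $G$ of order $n$, let $N=N(G)$ be the number of connected sets and $A=A(G)$ their average size. The *density* of $G$ is $D(G)=A/n$. Jamison [7] introduced this average for trees, and Kroeker, Mol and Oellermann [9] extended it to graphs.

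### Previous results

For trees, both extremes are well understood. Vince and Wang [12] proved the sharp bounds $1/2\le D<3/4$ for trees with no vertex of degree 2. Cambie, Wagner and Wang [3] proved that the maximum of $A$ over all trees of order $n$ is $n-2\log n+O(1)$.

For general graphs, sharp results were known on the lower side. Haslegrave [5] and Vince [11] proved $A\ge(n+2)/3$. Chen and Ma [4] recently proved Vince's conjecture [10] that minimum degree at least 3 forces $D\ge1/2$.

Much less was known on the upper side.

* Haslegrave [6] proved $D<0.95831$ for graphs with no vertex of degree 2, while Vince [10] found cubic graphs with $D\to5/6$. Haslegrave asked for the asymptotic maximum for cubic graphs, and whether it changes for graphs of minimum degree 3.
* Kroeker, Mol and Oellermann [9] posed the problem of maximising $A$ over all connected graphs of order $n$. Cambie, Jooken and Wagner [2] asked whether the maximiser must be a tree.
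* Haslegrave [6] proved that $D\to1/2$ as the minimum degree $d$ tends to infinity. His argument gives $D\le 1/2+O(\sqrt{(\log d)/d})$.

### New results

**Theorem 1.** Let $G$ be a connected graph of order $n\ge2$ with $n_2$ vertices of degree 2. Then
$$A(G)\le\frac{5n+n_2-2}{6}.$$
In particular, $D(G)<5/6$ if $G$ has no vertex of degree 2.

Vince's cubic graphs have $A=5n/6-O(1)$. So the supremum of the density is exactly $5/6$ for cubic graphs, for graphs of minimum degree at least 3, and for graphs with no vertex of degree 2.

Theorem 1 is also the key to the unrestricted problem. Let $(H,r)$ be a connected rooted graph with at least two vertices. Let $N(H,r)$ be the number of connected sets containing $r$, and let $L(H,r)$ be the average number of vertices that such a set misses. Put
$$\kappa=\inf_{(H,r)}\frac{L(H,r)}{\log N(H,r)}.$$

**Theorem 2.** The maximum of $A(G)$ over connected graphs of order $n$ is $n-(4\kappa+o(1))\log n$, and
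$$\frac23\le4\kappa\le\frac{2}{\log(1+\sqrt2)}<1.573.$$

By [3], this exceeds the maximum for trees by more than $0.42\log n$ when $n$ is large. We do not determine the exact value of $\kappa$.

**Theorem 3.** The supremum of $D(G)$ over connected graphs of minimum degree at least $d$ is $\frac12+\frac1d+O(d^{-2})$. The same holds for connected $d$-regular graphs.

Finally, let $H_{n,k}$ be $K_{n-1}$ together with one further vertex joined to $k$ of its vertices. Chen and Ma [4] conjectured the following statement. They proved it for graphs with a cut vertex, for certain joins, and when $3n\le4(k+1)$.

**Theorem 4.** Every connected graph $G$ of order $n$ and minimum degree exactly $k\ge3$ satisfies $A(G)\ge A(H_{n,k})$, with equality only if $G\cong H_{n,k}$.

All four proofs rest on one exchange identity. It also gives a short new route to the main lower bounds of [4, 5, 11], which we describe in Section 6.

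## 2. The exchange identity

Unless stated otherwise, $\mathbb E$ and $\mathbb P$ refer to a uniformly random connected set $S$ of $G$. Write $\Gamma(v)$ for the neighbourhood of $v$. Put
$$\partial S=\{v\notin S: S+v\text{ is connected}\},\qquad Y(S)=\{v\in S: S-v\text{ is connected}\}.$$
If $|S|\ge2$, then $Y(S)$ is the set of non-cut vertices of $G[S]$. If $|S|=1$, it is empty.

The map $(S,v)\mapsto(S+v,v)$ is a bijection from the pairs with $v\in\partial S$ to the pairs $(T,v)$ with $v\in Y(T)$. Hence, for every function $f$,
$$\mathbb E\sum_{v\in\partial S}f(S,v)=\mathbb E\sum_{v\in Y(S)}f(S-v,v).\tag{1}$$
Double counting by adding or deleting a vertex is standard; see [1] for dominating sets. The main point below is the choice of $f$.

A *cut pair* is a pair $(T,w)$ in which $T$ is connected and $w$ is a cut vertex of $G[T]$. A *far pair* is a pair $(S,x)$ in which $S$ is connected and $x\notin S\cup\partial S$. Taking $f=1$ gives $\mathbb E|\partial S|=\mathbb E|Y(S)|$. Summing $|S|-|V(G)\setminus S|$ over all connected sets therefore gives
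$$F(G):=N\cdot(2A-n)=n+\#\{\text{cut pairs}\}-\#\{\text{far pairs}\}.\tag{2}$$
The term $n$ comes from the singletons.

## 3. Proof of Theorem 1

Let $H$ be a connected graph. Say that a non-cut vertex $v$ *exposes* a neighbour $u$ if $u$ is a cut vertex of degree 2 in $H-v$. Let $t_H(v)$ be the number of vertices that $v$ exposes. Let $c_3(H)$ be the number of cut vertices of $H$ of degree at least 3.

**Lemma 5.** If $H$ is connected and has at least two vertices, then
$$\sum_{v\text{ non-cut}}\bigl(4-t_H(v)\bigr)\ge c_3(H)+8.$$

*Proof.* Define the *cost* of a vertex $u$ to be the number of vertices exposing $u$, plus 1 if $u$ is a cut vertex of degree at least 3. Only vertices of degree 3 can be exposed. If $H$ has $y$ non-cut vertices, we must show that $4y$ exceeds the total cost by at least 8.

Let $b_u$ be the number of blocks containing $u$, where bridges count as blocks. For a block $B$, let $p_B$ and $q_B$ be the numbers of non-cut and cut vertices of $H$ in $B$. In any tree the sum of $2-\deg$ is 2, so the block–cut tree gives
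$$\sum_B(2-q_B)+\sum_{u\text{ cut}}(2-b_u)=2.\tag{3}$$
We bound the costs according to the value of $b_u$.

*Suppose $b_u=1$.* Then $u$ has cost at most 1. Otherwise $u$ has neighbours $v_1,v_2,v_3$, and both $v_1$ and $v_2$ expose it. In the connected graph $H-u$, every $v_3$–$v_2$ path then contains $v_1$, and every $v_3$–$v_1$ path contains $v_2$. A shortest path from $v_3$ to $\{v_1,v_2\}$ contradicts one of these statements.

Charge the cost of $u$ to its block $B$. All neighbours of $u$ lie in $B$, so this cost is 0 if $p_B=1$ or $|B|\le3$.

*Suppose $b_u=2$.* If both blocks are bridges, the cost is 0. Otherwise, charge it to a block $B\ni u$ that is not a bridge. We claim that the cost is at most $1+\min(2,p_B)$. This is clear unless $u$ has degree 3. In that case $u$ has two neighbours in $B$ and lies on a bridge $uz$. If $z$ is a non-cut vertex, then it is a leaf, and $u$ is not a cut vertex of $H-z$. So $z$ does not expose $u$, and the claim follows.

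*Suppose $b_u\ge3$.* Then the cost is at most $4\le4(b_u-2)$. We do not charge it to any block.

By (3), it remains to show that the *balance* of each block, defined as $4p_B$ minus the cost charged to $B$, is at least $8-4q_B$. A bridge is charged nothing and has $p_B+q_B=2$, so equality holds for bridges. Every other block has $p+q\ge3$, where $p=p_B$ and $q=q_B$. The bounds above give the following table.

| Case | Balance is at least |
|---|---|
| $p=0,\ q\ge3$ | $-q$ |
| $p=1,\ q\ge2$ | $4-2q$ |
| $p=2,\ q=1$ | $5$ |
| $p=2,\ q\ge2$, or $p\ge3$ | $3p-3q$ |

Each entry is at least $8-4q$. ∎

*Proof of Theorem 1.* For $v\in\partial S$, let $f(S,v)$ be the number of neighbours of $v$ that are cut vertices of degree 2 in $G[S]$. A vertex of degree 2 in $G[S]$ either has degree 2 in $G$ or has a neighbour in $\partial S$. So the number of cut vertices of degree 2 in $G[S]$ is at most $n_2+\sum_{v\in\partial S}f(S,v)$.

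For $v\in Y(S)$ we have $f(S-v,v)=t_{G[S]}(v)$, so Lemma 5 bounds the number of remaining cut vertices. Adding the $|Y(S)|$ non-cut vertices, we obtain, for $|S|\ge2$,
$$|S|\le n_2-8+5|Y(S)|+\sum_{v\in\partial S}f(S,v)-\sum_{v\in Y(S)}f(S-v,v).$$
For a singleton, this holds after adding 9 to the right side.

Now take expectations. The two sums cancel by (1), and $\mathbb E|Y(S)|=\mathbb E|\partial S|\le n-A$. Thus
$$A\le n_2-8+5(n-A)+9n/N.$$
Counting vertices and edges gives $N\ge2n-1\ge3n/2$. Hence $6A\le5n+n_2-2$. ∎

### Sharpness

We recall Vince's necklaces [10], in a form valid for every fixed $d\ge3$. A *bead* is $K_{d+1}$ with one edge deleted, and its *tips* are the ends of that edge. Arrange $m$ beads cyclically and join consecutive beads by an edge between tips, so as to obtain a $d$-regular graph.

Say that $S$ *crosses* a bead if it contains both tips and at least one other vertex of the bead. There are $q=2^{d-1}-1$ crossing patterns, and replacing one by another preserves connectedness. Their average size is $s_d=2+(d-1)2^{d-2}/q$.

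The beads met by a connected set can be listed consecutively so that all except possibly the first and last are crossed. Hence $O(mq^j)$ connected sets meet exactly $j$ beads. Omitting one bead and crossing the others shows that $N\ge mq^{m-1}$. So the expected number of uncrossed beads is bounded as $m\to\infty$, and $A=s_dm+O(1)$.

For $d=3$ this gives $A=5n/6-O(1)$. In general,
$$D\to\frac{s_d}{d+1}>\frac12+\frac1{d+1}.\tag{4}$$

## 4. Proof of Theorem 2

For a connected rooted graph $(H,r)$, let $W$ consist of $r$ and all vertices of degree other than 2. The components of $H-W$ are paths, which we call *threads*. Exactly two edges leave each thread. Their ends in $W$, which may coincide, are its *anchors*.

**Lemma 6.** Let $L=L(H,r)$, let $h=|W|-1$, and let $t$ be the number of threads. Then
$$h\le6L,\qquad t\le8L,\qquad \log N(H,r)\le6L.$$

*Proof.* Glue $M$ copies of $H$ at their roots. As $M\to\infty$, an exponentially small proportion of the connected sets avoid the root. So a connected set misses $ML+o(1)$ vertices on average. At least $Mh$ vertices have degree other than 2, and Theorem 1 gives $ML+o(1)\ge Mh/6$. Hence $h\le6L$.

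For the rest of this proof, $S$ is uniform among the connected sets of $H$ containing $r$. Call a thread $P$ *whole* if $P\subseteq S$, and *broken* otherwise. The expected number of broken threads is at most $L$.

Call a whole thread $P$ *essential* if $S\setminus P$ is disconnected. Form a connected multigraph from $H[S\cap W]$ by adding an edge for each whole thread with both anchors in $S$. Essential threads are bridges of this multigraph, so there are at most $h$ of them. The injection $S\mapsto S\setminus P$ shows that $P$ is at least as likely to be broken as to be whole and inessential. Therefore $t\le h+2L\le8L$.

For the last inequality we bound the entropy of $S$, which is $\log N(H,r)$. First reveal $h+t$ bits, recording which vertices of $W-r$ are missing and which threads are broken. A bit that equals 1 with probability $p$ has entropy at most
$$p\log9+(1-p)\log(9/8)=3p+\log(9/8).$$
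Given these bits, the missing parts of the broken threads are independent and uniform over the following options, where $\ell=|P|$.

| Anchors in $S$ | Missing part | Number of options | Mean size |
|---|---|---|---|
| both | a nonempty interval | $\ell(\ell+1)/2$ | $(\ell+2)/3$ |
| one | a nonempty segment at the other end | $\ell$ | $(\ell+1)/2$ |
| neither | all of $P$ | $1$ | $\ell$ |

In each row, $3+\log(\text{number of options})$ is at most $7/2$ times the mean size. It suffices to check the first row, which has the most options and the smallest mean. There the inequality holds for $\ell=1,2$. Each further step raises the left side by at most 1 and the right side by $7/6$.

The chain rule for entropy now gives
$$\log N(H,r)\le(h+t)\log\tfrac98+\tfrac72L\le\left(14\log\tfrac98+\tfrac72\right)L\le6L.\qquad∎$$

### Bounds on $\kappa$

Lemma 6 gives $\kappa\ge1/6$.

For the upper bound, take a ladder with $m$ rungs and join a root to both vertices of the first rung. A connected set containing the root is a word of length $j\le m$ over $\{\text{both},\text{top},\text{bottom}\}$ in which top and bottom are never adjacent. The transfer matrix is
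$$\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix},$$
with Perron eigenvalue $1+\sqrt2$ and unit eigenvector $(\sqrt2,1,1)/2$. So there are $\Theta((1+\sqrt2)^j)$ words of length $j$, and on average $j/2+O(1)$ of their letters are top or bottom. It follows that $m-j$ has bounded mean, that $L=m/2+O(1)$, and that $\log N(H,r)=m\log(1+\sqrt2)+O(1)$. Hence $\kappa\le1/(2\log(1+\sqrt2))$.

### The construction

Fix $(H,r)$. Put $M=\lceil2\log n/\log N(H,r)\rceil$ and $a=N(H,r)^M\ge n^2$. Glue $M$ copies of $H$ by their roots to each end of a path, choosing the length of the path so that the total order is $n$.

Exactly $a^2$ connected sets contain both ends of the path, and they miss $2ML(H,r)$ vertices on average. There are at most $2an+O(n^2)$ other connected sets, each missing at most $n$ vertices. Thus
$$n-A\le2ML(H,r)+O(1)=\frac{4L(H,r)}{\log N(H,r)}\log n+O(1).$$
Since $(H,r)$ was arbitrary, the minimum of $n-A$ is at most $(4\kappa+o(1))\log n$.

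### The matching bound

Let $G$ be connected of order $n$, and put $\lambda=n-A$. We must show $\lambda\ge(4\kappa-o(1))\log n$, so we may assume $\lambda\le2\log n$. Choose a vertex $r$ with $\mathbb P(r\notin S)\le\lambda/n$. For large $n$,
$$L(G,r)\le(1+o(1))\lambda,\qquad N(G,r)\ge N/2.\tag{5}$$
By Lemma 6, $(G,r)$ has a thread $P$ of order $\ell=\Omega(n/\log n)$. Let $x$ and $y$ be its anchors.

Let $S$ again be uniform among all connected sets of $G$. Condition on $P\not\subseteq S$ and on $S\setminus P$. Then the expected size of $P\setminus S$ is at least $\ell/3$. If $S\setminus P\ne\varnothing$, this follows from the table in Lemma 6. Otherwise $S$ is a uniform proper subpath of $P$, of mean size at most $(\ell+2)/3$. Consequently $\mathbb P(P\not\subseteq S)\le3\lambda/\ell\le1/2$.

Let $\mathcal X$ consist of the empty set and the connected sets of $G-P$ containing $x$. Define $\mathcal Y$ similarly for $y$, and assume $|\mathcal X|\ge|\mathcal Y|$. If $S\supseteq P$, then $S\setminus P$ is the union of a member of $\mathcal X$ and a member of $\mathcal Y$. Hence $N/2\le|\mathcal X|^2$.

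Adding to a member of $\mathcal X$ the first $i$ vertices of $P$ from the end at $x$, for $1\le i\le\ell$, gives distinct connected sets. Each misses at least $\ell-i$ vertices. Therefore
$$N\lambda\ge|\mathcal X|\binom\ell2\ge\sqrt{N/2}\,\binom\ell2,$$
and so $N\ge n^{4-o(1)}$. By (5) and the definition of $\kappa$,
$$(1+o(1))\lambda\ge\kappa\log(N/2)\ge(4\kappa-o(1))\log n.$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 3

**Lemma 7.** A connected graph $H$ with at least two vertices has at most $\sum_v2/d_H(v)$ cut vertices.

*Proof.* Let $b_v$ be the number of blocks containing $v$, and put $s(v)=\sum_{B\ni v}2/(d_B(v)+1)$. Each block contributes at least 2 to $\sum_vs(v)$, and there are $1+\sum_v(b_v-1)$ blocks. So it suffices to show
$$s(v)\le2(b_v-1)+2/d_H(v)-\mathbf 1[b_v\ge2].$$
This is clear for $b_v=1$. For $b_v=2$, convexity gives $s(v)\le1+2/d_H(v)$. For $b_v\ge3$, we have $s(v)\le b_v\le2b_v-3$. ∎

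*Proof of Theorem 3.* The lower bound is (4). For the upper bound, put
$$\varphi(j)=\frac2{j+1}+\frac6{(j+1)(j+2)}.$$
This function is decreasing, $\varphi(0)\ge1$, and $\varphi(j)\ge2/j$ for $j\ge1$. By (2) and Lemma 7,
$$2A-n\le\mathbb E\sum_{v\in S}\varphi(|S\cap\Gamma(v)|).$$

Condition on $v\in S$ and on $S\setminus\Gamma(v)$. Adding neighbours of $v$ preserves connectedness, so $S\cap\Gamma(v)$ is uniform on an up-set of subsets of $\Gamma(v)$. By the Harris–Kleitman inequality, the mean of a decreasing function on an up-set is at most its mean on the whole cube. So the conditional mean of $\varphi(|S\cap\Gamma(v)|)$ is at most
$$\mathbb E\,\varphi\bigl(\mathrm{Bin}(d_G(v),\tfrac12)\bigr)\le\eta:=\frac4{d+1}+\frac{24}{(d+1)(d+2)}.$$
Thus $2A-n\le\eta A$. For $d\ge4$ this gives $D\le1/(2-\eta)=\frac12+\frac1d+O(d^{-2})$. ∎

## 6. Routes and lower bounds

By (2), lower bounds on $A$ come from mapping far pairs to cut pairs. We do this by adjoining paths to connected sets, a device also used in [4, 5].

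A *route* for a far pair $(S,x)$ is an induced path $P$ from $x$ to $\partial S$ whose only vertex in $\partial S$ is its last vertex $w$. The route *yields* the cut pair $(S\cup P,w)$. The graph $G[S\cup P]-w$ has exactly two components, $S$ and $P-w$. We use two facts.

**(R1)** A cut pair $(T,w)$, together with the choice of a component $S$ of $G[T]-w$, determines the route and the far pair. So a cut pair is yielded at most twice, and it can be yielded twice only if $G[T]$ is a path.

**(R2)** If a route for $(S,x)$ ends at $w$, and $w$ does not separate $x$ from $S$, then there is a route with a different last vertex. Indeed, take a shortest path from $x$ to $\partial S-w$ in $G-w$.

For a cut vertex $w$ of $G$, let $C_1,C_2,\dots$ be the components of $G-w$. Put $c_i=|C_i|$, and let $a_i$ count the nonempty sets $U\subseteq C_i$ for which $U+w$ is connected. Note that $a_i\ge c_i$.

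**Proposition 8.** Every connected graph satisfies
$$F(G)\ge n+\sum_{w\text{ cut}}\ \sum_{i<j}\bigl((a_i-c_i)(a_j-c_j)-c_ic_j\bigr)\ge n-\binom n3.$$

*Proof.* Say that $w$ *blocks* a far pair $(S,x)$ if $w\in\partial S$ and $w$ separates $x$ from $S$. A cut vertex $w$ blocks at most $\sum_{i\ne j}a_ic_j$ far pairs. At least $\sum_{i<j}a_ia_j$ cut pairs $(T,w)$ have $T$ meeting two components of $G-w$.

An unblocked far pair has two routes by (R2). They yield cut pairs $(T,w)$ with $T-w$ inside one component of $G-w$. By (R1), there are at least as many cut pairs of this kind as unblocked far pairs. The first inequality now follows from (2).

For the second, $\sum_w\sum_{i<j}c_ic_j$ counts the triples of vertices in which one separates the other two. Each triple is counted at most once. ∎

Proposition 8 recovers the known lower bounds. Together with $N\ge\binom{n+1}2$, it gives $A\ge(n+2)/3$ for $n\ge4$. If the minimum degree is at least 3, then $a_i\ge2c_i$ by [4, Lemma 3.3(ii)], so it gives the bound $F(G)\ge n$ of Chen and Ma.

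It also completes the extension of the Vince–Wang theorem to graphs.

**Corollary 9.** Connected graphs of order $n\ge2$ with no vertex of degree 2 satisfy
$$n/2-o(1)\le A<5n/6.$$
Both constants are best possible.

*Proof.* By Karpov's theorem [8], such a graph has a spanning tree with at least $n/4$ leaves. Hence $N\ge2^{n/4}$, as in [6], and Proposition 8 gives the lower bound. The upper bound is Theorem 1. Complete graphs and necklaces show sharpness. ∎

The error term cannot be dropped: a triangle with a leaf attached at each vertex has $A=84/29<3$.

## 7. Proof of Theorem 4

Put $m=n-k-1$ and $\theta=(k-1)/(2^{k+1}-1)\le2/15$. We use three results of Chen and Ma [4].

* We have $N(H_{n,k})=2^n-2^m$ and $F(H_{n,k})=2+(k-1)2^m$ (their Lemma 4.1). Thus $F(H_{n,k})=2+\theta N(H_{n,k})$.
* Every connected graph $J$ of minimum degree at least 3 has $F(J)\ge|V(J)|$ (their Theorem 1.2).
* Theorem 4 holds, with strict inequality, if $G$ has a cut vertex (their Theorem 1.4(i)).

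So assume that $G$ is 2-connected. We prove
$$F(G)\ge2+\theta N(G).\tag{6}$$
This suffices. It gives $A(G)\ge n/2+\theta/2+1/N(G)$, and this bound is an equality for $H_{n,k}$. Moreover, $G$ is a spanning subgraph of $H_{n,k}$, so $N(G)\le N(H_{n,k})$, with strict inequality if an edge is missing.

Fix a vertex $v$ of degree $k$. Put $\Gamma=\Gamma(v)$ and $Z=V(G)\setminus(\Gamma+v)$, so that $|Z|=m$.

### Loads and slack

Call a far pair or cut pair *remote* if it is also one for $G-v$. If $k\ge4$, then $G-v$ is connected and has minimum degree at least 3. By (2) and $F(G-v)\ge n-1$, there are at least as many remote cut pairs as remote far pairs. In this case we discard all remote pairs. If $k=3$, we keep them. In both cases we also discard the $m$ far pairs $(\{v\},x)$.

For each remaining far pair, use (R2) to choose two routes with different last vertices. For a remote far pair $(S,x)$, choose the first route in $G-v$. Choose the second in $G-v$ as well, unless the last vertex of the first separates $x$ from $S$ in $G-v$.

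Each chosen route puts *load* $1/2$ on the cut pair it yields, which is never a discarded one. The *slack* of a remaining cut pair is 1 minus its load. By (R1), slack is nonnegative, and it is at least $1/2$ if $G[T]$ is not a path. By (2),
$$F(G)\ge k+1+\text{total slack}.$$

For $R\subseteq Z$, let $N_R$ count the connected sets $S$ with $S\cap Z=R$. We have $\theta N_\varnothing\le k-1$. To prove (6), it therefore suffices to reserve, for each nonempty $R$ with $N_R>0$, cut pairs of total slack $\sigma_R\ge\theta N_R$, with no pair reserved twice.

### Case 1: $R\cup\Gamma+v$ is disconnected

Then $R$ is connected, has no neighbour in $\Gamma$, and has $N_R=1$. Let $P$ be a shortest path from $v$ to $\partial R$, ending at $w\in Z$. Reserve $(T,w)$, where $T=R\cup P\cup\Gamma$.

The vertex $v$ has degree $k$ in $G[T]$, so the slack is at least $1/2>\theta$. The pair determines $R$ as the component of $G[T]-w$ that avoids $v$.

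### Case 2: $R\cup\Gamma+v$ is connected

For $I\subseteq\Gamma$, put $T_I=R\cup I+v$. Then $\mathcal U=\{I:T_I\text{ is connected}\}$ is a nonempty up-set that does not contain $\varnothing$. Reserve the cut pair $(T_I,w)$ whenever $w\in I\in\mathcal U$ and $I-w\notin\mathcal U$. The number $e$ of these pairs is the number of edges leaving $\mathcal U$ in the $k$-cube.

Call $I$ *bad* if $|I|=2$ and $G[T_I]$ is a path, and let $\beta$ be the number of bad sets. If $I\neq\varnothing$ and $R\cup I$ is connected, then $I\in\mathcal U$ and $I$ is not bad. Hence
$$N_R\le2|\mathcal U|+\mathbf 1[R\text{ is connected}]-\beta\le2^{k+1}-1.\tag{7}$$
In particular, $\sigma_R\ge k-1$ is always enough.

If $|I|=1$, only the far pair $(R,v)$ can load $(T_I,w)$, because the pairs $(\{v\},x)$ were discarded. If $|I|\ge3$, then $G[T_I]$ is not a path. If $I$ is bad, then $v$ is an inner vertex of the path, so at most one non-remote far pair loads $(T_I,w)$. Thus a reserved pair has slack at least $1/2$, unless $k=3$, $I$ is bad, and a remote far pair loads it.

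**Case 2a: every reserved pair has slack at least $1/2$.**

* If $|\mathcal U|=1$, then $\sigma_R\ge k/2$ and $N_R\le3$, which suffices.
* If $|\mathcal U|=2^k-1$, there are $k$ reserved pairs, all with $|I|=1$. Their total load is at most 1, so $\sigma_R\ge k-1$.
* Otherwise $s=\min(|\mathcal U|,2^k-|\mathcal U|)$ lies in $[2,2^{k-1}]$. The edge-isoperimetric inequality for the cube gives $e\ge s(k-\log s)$. This is at least $2k-2$ by concavity in $s$. Again $\sigma_R\ge k-1$.

**Case 2b: some reserved pair has slack 0.** Now $k=3$, $\theta=2/15$ and $\beta\ge1$. Write $\Gamma=\{a,b,c\}$.

Since a bad set exists, $G[R]$ has at most two components. If it has one, its neighbourhood in $\Gamma$ is a nonempty proper subset of $\Gamma$. If it has two, their neighbourhoods in $\Gamma$ are incomparable. The family $\mathcal U$ consists of the sets that meet each of these neighbourhoods.

Up to relabelling there are five possibilities. In the first four, we count slack only from sets $I$ that are not bad. The last column comes from (7).

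| Neighbourhoods | Size of $\mathcal U$ | $e$ | Possible bad sets | $\sigma_R\ge$ | $N_R\le$ |
|---|---|---|---|---|---|
| $\{a\}$ | 4 | 4 | $ab,\ ac$ | $2-\beta/2$ | $9-\beta$ |
| $\{a\},\{b\}$ | 2 | 4 | $ab$ | $1$ | $3$ |
| $\{a,c\},\{b,c\}$ | 5 | 5 | $ab$ | $3/2$ | $9$ |
| $\{a\},\{b,c\}$ | 3 | 5 | $ab,\ ac$ | $5/2-\beta$ | $6-\beta$ |
| $\{a,b\}$ | 6 | 4 | $ac,\ bc$ | see below | $12$ |

The first four rows give $\sigma_R\ge\frac2{15}N_R$, except for the fourth when $\beta=2$. In that case $a$ is adjacent to neither $b$ nor $c$, so $R\cup\Gamma$ is disconnected. Hence $N_R=3$, and $\sigma_R\ge1/2$ suffices.

In the last row, the only remote far pair that can load a reserved pair is $(R,c)$. Its first route avoids $v$, so it loads at most one reserved pair. The four reserved pairs therefore have total slack at least $3/2$.

Since we are in Case 2b, the second route of $(R,c)$ contains $v$. So the last vertex $w$ of the first route separates $c$ from $R$ in $G-v$. Let $Q$ be the component of $G-v-w$ containing $c$. It avoids $R\cup\partial R$, and in particular it avoids $a$ and $b$.

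The vertex $c$ has a neighbour $y\notin\{v,w\}$. Then $y\in Q\cap Z$, so all its neighbours, of which there are at least three, lie in $Q+w$. Thus $(R\cup Q+w,\,w)$ is a remote cut pair whose set does not induce a path. Reserve it as well. It determines $R$ as the component that avoids $\Gamma$ after $w$ is deleted. Now $\sigma_R\ge2>\frac2{15}\cdot12$.

### No pair is reserved twice

The pairs $(T,w)$ from Case 1 have $v\in T$ and $w\in Z$. The pairs $(T_I,w)$ have $v\in T_I$ and $w\in\Gamma$. The extra pairs from Case 2b have $v\notin T$. So the three kinds are distinct, and within each kind the pair determines $R$. This proves (6) and Theorem 4. ∎

## References

1. I. Beaton and J. I. Brown, *The average order of dominating sets of a graph*, arXiv:2008.06531.
2. S. Cambie, J. Jooken and S. Wagner, *On the extrema of the mean subtree order of graphs*, arXiv:2508.20593.
3. S. Cambie, S. Wagner and H. Wang, *On the maximum mean subtree order of trees*, European J. Combin. 97 (2021), 103388.
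4. J. Chen and H. Ma, *A proof of Vince's conjecture on the average order of connected induced subgraphs*, arXiv:2610.27553.
5. J. Haslegrave, *The path minimises the average size of a connected induced subgraph*, Discrete Math. 345 (2022), 112799.
6. J. Haslegrave, *The number and average size of connected sets in graphs with degree constraints*, J. Graph Theory 100 (2022); arXiv:2105.13332.
7. R. E. Jamison, *On the average number of nodes in a subtree of a tree*, J. Combin. Theory Ser. B 35 (1983), 207–223.
8. D. V. Karpov, *Spanning trees with many leaves: lower bounds in terms of the number of vertices of degree 1, 3 and at least 4*, J. Math. Sci. 196 (2014).
9. M. E. Kroeker, L. Mol and O. R. Oellermann, *On the mean connected induced subgraph order of cographs*, arXiv:1708.01916.
10. A. Vince, *The average size of a connected vertex set of a graph—explicit formulas and open problems*, J. Graph Theory 97 (2021), 82–103.
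11. A. Vince, *A lower bound on the average size of a connected vertex set of a graph*, arXiv:2103.15174.
12. A. Vince and H. Wang, *The average order of a subtree of a tree*, J. Combin. Theory Ser. B 100 (2010), 161–170.
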